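# Instance-Wise Bounds on Active Learning for Ising Model Selection

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the recovery of a ferromagnetic Ising model when the learner chooses which nodes to observe in each round. No restriction is placed on the graph. Define the *rigidity* $r_u$ of a node as the reciprocal of the smallest probability with which it disagrees with another node. We give one active algorithm that recovers every graph on $p$ nodes from $O(\log p)\sum_u \mathrm{poly}(\bar r_u)$ node observations. Here $\bar r_u$ is the largest rigidity among $u$ and its neighbors, measured at a slightly lower temperature. Conversely, on every graph without twin nodes, active algorithms need $\Omega(\sum_u r_u)$ observations and non-adaptive algorithms need $\Omega(p\max_u r_u)$. Adaptivity thus replaces a maximum over the nodes by an average, and degrees do not appear in the bounds. For sparse Erdős–Rényi graphs, the active sample complexity is $\Theta(p\log p)$ at every temperature, while the non-adaptive one is $p^{1+\Theta(1/\log\log p)}$ throughout the ordered phase. This answers a question of Scarlett and Cevher. Our main tool is a new inequality for random-cluster measures on arbitrary finite graphs.

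## 1 Introduction

In active graphical model selection, the learner pays for each variable it observes and may use past data to decide what to observe next. Dasarathy *et al.* [1] showed that this can reduce the cost of learning Gaussian models with uneven degrees. Scarlett and Cevher [2] gave lower bounds indicating little minimax gain on bounded-degree graphs. They discussed whether the average or the maximal degree is fundamental, and asked what can be gained on random graphs.

Minimax bounds over a degree class cannot settle these questions, because such a class contains graphs that are hard everywhere. We give bounds for each individual graph, in a setting that includes the Ising model of [2].

### 1.1 Contributions

1. We give an active algorithm for all graphs, whose cost is $\log p$ times a sum of local terms (Theorem 1). When rigidities are bounded at a slightly lower temperature, it uses $O(p\log p)$ observations whatever the degrees. This matches the order of the lower bound in [2] for graphs of degree one.
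2. We give two polynomial-time versions (Theorem 2). One is passive, and learns all such graphs from $O(\log^2p)$ samples.
3. We prove instance-wise lower bounds for active and non-adaptive algorithms (Theorem 3). They hold even if the graph is known up to isomorphism.
4. We show that the gain from adaptivity on Erdős–Rényi graphs has a transition at the Ising critical temperature (Theorem 4).

The difficulty is that a high-degree node is almost determined by its neighbors. Neighborhood regression then learns almost nothing about edges between such nodes. We use the edges already found to simulate random-cluster bonds, and regress a whole cluster on the unfinished nodes. Lemma 1 guarantees that this keeps making progress on any graph.

### 1.2 Related Work

For passive learning on general graphs, the known algorithms [3–6] use a number of samples that is logarithmic in $p$ but at least exponential in the largest weighted degree. Unbounded degrees have been handled for trees [7], under local separation conditions [8, 9], for graphs with few hubs [10], and for certain spin glasses with polynomially many samples [11]. Theorem 2(a) assumes no such structure.

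The lower bounds of [12, 13] show that nearly perfect correlations make learning hard. Our upper bounds give a converse with only logarithmic dependence on the dimension.

Active algorithms are known for Gaussian models [1, 14] and Bayesian networks [15]. From [1] we take the strategy of increasing the sample size geometrically while discarding finished nodes. Our $\bar r_u$ is analogous to their local maximum degree. Logistic regression for Ising models comes from [16, 6]. Lower bounds by exchanging labels have been used for bandits [17].

The proof of Lemma 1 adapts Lebowitz's two-replica inequalities [18, 19] and the surface tension bounds of [20, 21]. It combines them with moat growing, as in [22]. One step also follows from the inequality of Ding, Song and Sun [23]. We prove each of these ingredients in the form needed.

### 1.3 Structure of the Paper

Section 2 sets up the problem and Section 3 states the results. Section 4 contains the proofs, Section 5 discusses the role of the degree, and Section 6 concludes. Lemma 1 is proved in the supplementary material.

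## 2 Active Learning for Ising Model Selection

### 2.1 Preliminaries

**Ising model.** Let $V=\{1,\dots,p\}$ with $p\ge2$. For couplings $\theta_{uv}=\theta_{vu}\ge0$, let
$$P_\theta(x)\propto\exp\Big(\sum_{u<v}\theta_{uv}x_ux_v\Big),\qquad x\in\{-1,1\}^p .$$
The edges are the pairs with $\theta_{uv}>0$. We write $d_u$ for the degree of $u$ and $w_u=\sum_v\theta_{uv}$ for its weighted degree.

The couplings lie in a known finite set $\Lambda\ni0$, whose elements differ by at least $\alpha\in(0,1]$. The model of [2] is the case $\Lambda=\{0,\lambda\}$, with $\alpha=\min\{\lambda,1\}$.

**Correlation inequalities.** We use two standard results [24, 25].

- *Griffiths:* in a ferromagnet, possibly with some spins fixed to $+1$, the expectation of any product of spins is nonnegative and nondecreasing in every coupling.
- *FKG:* under log-supermodular weights on the subsets of a finite set, any two increasing functions are nonnegatively correlated.

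**Bonds.** Given $X\sim P_\theta$, independently open each pair $\{u,v\}$ having $X_u=X_v$ with probability $1-e^{-2\theta_{uv}}$. This is the Edwards–Sokal coupling [26], denoted $\mathbb P$. The components of the open graph are *clusters*. We write $u\nleftrightarrow A$ if the cluster of $u$ avoids $A$. The following facts are standard [25].

- Given the bonds, the clusters carry independent uniform signs.
- The law of the bonds satisfies the FKG inequality.
- Given all other bonds, $\{u,v\}$ is open with probability at least $\tanh\theta_{uv}$.

**Rigidity.** Define
$$r_u=\max_{v\ne u}\frac1{P_\theta[X_u\ne X_v]},\qquad \bar r_u=\max\{r_v: v=u\text{ or }\theta_{uv}>0\},\qquad r_{\max}=\max_ur_u .$$
A superscript $(\epsilon)$ means that the quantity is computed for the couplings $(1+\epsilon)\theta$. By Griffiths, $2\le r_u\le r_u^{(\epsilon)}$. A node $u$ has no open bond with probability at least $e^{-2w_u}$. Applying this to $2\theta$ gives
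$$r_u^{(1)}\le 2e^{4w_u}.\tag{1}$$

### 2.2 Problem Statement

In each round, the algorithm chooses a set of nodes and sees their values in a fresh sample from $P_\theta$. As in [2], the cost $n$ is the total number of node observations. The goal is to output $\theta$ with error probability at most $\delta\le1/2$.

An *active* algorithm may base its choices on past observations. A *non-adaptive* algorithm fixes its sets in advance. A *passive* algorithm always observes all of $V$. Throughout, $C$ denotes an absolute constant that may change from line to line.

## 3 Main Results

### 3.1 Upper Bounds

The algorithms below are given only $p$, $\Lambda$ and $\delta$, and decide for themselves when to stop.

**Theorem 1.** *There is an active algorithm such that, for every $\theta$ with entries in $\Lambda$ and every $\epsilon\in(0,1]$, with probability at least $1-\delta$ it outputs $\theta$ after*
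$$n\le C\alpha^{-10}\log\frac p\delta\;\sum_{u\in V}\big(\bar r_u^{(\epsilon)}\big)^{C/\epsilon}$$
*node observations.*

**Theorem 2.** *In the same setting, there are algorithms that run in time polynomial in $p$, $|\Lambda|$ and $n$, and that with probability at least $1-\delta$ output $\theta$ using*

*(a) at most $C\alpha^{-10}\big(r_{\max}^{(\epsilon)}\big)^{C/\epsilon}\log p\,\log\frac p\delta$ passive samples;*

*(b) at most $C\alpha^{-12}\log\frac p\delta\,\sum_u e^{Cw_u}$ actively chosen node observations.*

*Proof.* See Section 4.2. ∎

By (1), part (a) recovers the known $e^{O(\max_u w_u)}$ dependence. It can be exponentially smaller: on a star with fixed $\lambda$, the largest weighted degree is of order $p$, while all rigidities are bounded. Part (b) replaces the maximum of $e^{O(w_u)}$ by its average.

### 3.2 Lower Bounds

Two nodes are *twins* if exchanging them leaves $\theta$ unchanged. Let $\mathcal T(\theta)$ be the ensemble of all relabelings of $\theta$.

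**Theorem 3.** *Suppose that $\theta$ has no twins. Consider an algorithm that uses at most $n$ node observations and errs with probability at most $1/3$ on each member of $\mathcal T(\theta)$. Then*
$$n\ge\frac1{26}\sum_{u\in V}r_u .$$
*If the algorithm is non-adaptive, then $n\ge p\,r_{\max}/6$.*

*Proof.* See Section 4.3. ∎

Theorems 2(a) and 3 give every sequence of twin-free graphs a sharp threshold. Let $\lambda_*\in[0,\infty]$ be the supremum of the fixed $\lambda$ for which $r_{\max}$ is polylogarithmic in $p$. For $\lambda<\lambda_*$, polylogarithmically many passive samples and polynomial time suffice. For $\lambda>\lambda_*$, that many samples do not suffice with any amount of computation.

### 3.3 Random Graphs

Fix $c,\lambda>0$, draw $G\sim G(p,c/p)$, and give each edge the coupling $\lambda$. Let $n_{\rm act}$ and $n_{\rm non}$ be the smallest budgets with which an active or a non-adaptive algorithm, respectively, recovers $G$ with probability at least $2/3$. The probability includes the draw of $G$.

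**Theorem 4.** *For all $c$ and $\lambda$, we have $n_{\rm act}=\Theta(p\log p)$, attained in polynomial time. Moreover,*
$$n_{\rm non}=\begin{cases}O(p\log^2p)&\text{if }c\tanh\lambda<1,\\[2pt] p\exp\big(\Theta(\log p/\log\log p)\big)&\text{if }c\tanh\lambda>1.\end{cases}$$

*Proof.* See Section 4.4. ∎

In the ordered phase, the gain from adaptivity therefore exceeds every power of $\log p$. Passive learning in the other phase was studied in [8]; we include it to locate the transition.

## 4 Proofs of Main Results

### 4.1 An Isolation Inequality

**Lemma 1.** *Let $\theta$ be any nonnegative couplings, and let $\epsilon>0$ and $r\ge2$. Let $S\subseteq V$ be nonempty, with $P_{(1+\epsilon)\theta}[X_u\ne X_v]\ge1/r$ for all distinct $u,v\in S$. Then*
$$\sum_{u\in S}\log\frac1{\mathbb P[u\nleftrightarrow S\setminus u]}\le\frac{20}\epsilon(|S|-1)\log r .$$
*In particular, at least half of the nodes $u\in S$ satisfy $\mathbb P[u\nleftrightarrow S\setminus u]\ge r^{-40/\epsilon}$.*

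The FKG inequality alone gives only $\mathbb P[u\nleftrightarrow S\setminus u]\ge r^{-|S|}$. The lemma removes the dependence on $|S|$ for half of the nodes. It is an analogue of Foster's theorem [27], by which an electrical network with large pairwise resistances has small total conductance.

The proof, given in the supplementary material, has four steps:

1. Compare the free energy of an interface with a minimum cut in an auxiliary network.
2. Use an entropy bound to find a cheap bipartition of any subset of $S$.
3. Control the cost of that bipartition inside $S$.
4. Split $S$ recursively into singletons.

### 4.2 Proofs of Theorems 1 and 2 (upper bounds)

#### 4.2.1 The Algorithm

We maintain a set $S$ of unfinished nodes. The coupling of every pair not contained in $S$ is *known*. Let $\ell(z)=\log(1+e^{-2z})$.

> **Algorithm 1.** Start with $S=V$ and level $k=1$. In stage $j=1,2,\dots$, while $|S|\ge2$:
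>
> 1. Set $g=2^{-k}$, $\;R=1+\frac3\alpha\log\frac6g$, $\;\eta=\frac{\alpha^3g^6}{1100R}$, and $N=\lceil CR^2\eta^{-2}\log(pj/\delta)\rceil$.
> 2. Observe $S$ in $N$ rounds. Complete each observation by drawing $X_{V\setminus S}$ from its conditional law given $X_S$, which involves only known couplings.
> 3. In each sample, draw the bonds of the known pairs. Set $I_u=1$ if these bonds do not connect $u$ to $S\setminus u$, and $I_u=0$ otherwise.
> 4. For each $u\in S$, let $\hat L(b)$ be the empirical mean of $I_u\,\ell(X_u\,b\cdot X_{S\setminus u})$, defined on $Q=\{b\in\mathbb R_{\ge0}^{S\setminus u}:\|b\|_1\le R\}$.
>    - Compute $m=\min_Q\hat L$. If $m<g/3$, skip $u$.
>    - Otherwise, give each $v\in S\setminus u$ the candidate list $\Lambda$. Call $v$ *decided* once its list has one element.
>    - For a candidate $y$ of $v$, minimize $\hat L$ over the $b\in Q$ that have $b_v=y$ and agree with all decided coordinates. Delete $y$ if this set is empty or the minimum exceeds $m+3\eta$. Repeat while deletions occur.
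>    - If all coordinates are decided, record their values and call $u$ *finished*.
> 5. If fewer than $|S|/4$ nodes were finished, increase $k$ by one. Remove the finished nodes from $S$.

Each minimum may be overestimated by up to $\eta$.

Suppose that all values recorded before stage $j$ are correct. Then the completed samples have law $P_\theta$. For the analysis, also draw the bonds inside $S$ using the true couplings, so that each sample has law $\mathbb P$.

Let $L=\mathbb E\hat L$. The function $\ell$ is 2-Lipschitz, and the summands of $\hat L$ lie in $[0,3R]$. The Rademacher bound for the $\ell_1$ ball [28, Ch. 26] shows that, with probability at least $1-\delta/(2j^2)$,
$$\sup_{b\in Q}|\hat L(b)-L(b)|\le\eta\quad\text{for every }u\in S.\tag2$$
These failure probabilities sum to less than $\delta$. We assume (2) in every stage from now on.

Since $j\le k+\log_{4/3}p$, every stage at level $k$ has
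$$N\le N_k:=C\alpha^{-10}\,2^{14k}\log(p/\delta).\tag3$$

#### 4.2.2 Correctness

Fix $u\in S$. Write $\theta_u=(\theta_{uv})_{v\in S\setminus u}$, and abbreviate $b\cdot X_{S\setminus u}$ to $b\cdot X$.

**Lemma 2.** *We have $\nabla L(\theta_u)=0$. If $u$ is not skipped, no true value is deleted.*

*Proof.* Condition on known bonds for which $I_u=1$, and on the spins outside the component of $u$ under those bonds. This component meets $S$ only in $u$. Its common sign $s$ therefore has probability proportional to $\exp(s\,\theta_u\cdot X)$. Hence
$$\partial_vL(\theta_u)=\mathbb E\big[I_uX_v(\tanh(\theta_u\cdot X)-X_u)\big]=0,$$
and $\theta_u$ minimizes the convex function $L$.

If $\|\theta_u\|_1\le R$, then (2) gives $\hat L(\theta_u)+\eta\le m+3\eta$. By induction on the deletions, $\theta_u$ remains feasible in each test of a true value, so no true value is deleted.

If $\|\theta_u\|_1>R$, we show that $u$ is skipped. Choose $0\le b\le\theta_u$ with $\|b\|_1=R$, such that all but at most one coordinate equals $0$ or $\theta_{uv}$. Let $\theta'$ be obtained by subtracting $b_v$ from each $\theta_{uv}$. Using $\ell(z)\le e^{-z}$ and then Griffiths,
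$$L(b)\le\mathbb E_\theta\, e^{-X_ub\cdot X}=\frac1{\mathbb E_{\theta'}e^{X_ub\cdot X}}\le\prod_v\frac1{\cosh b_v}\le e^{-\alpha(R-1)/3}=\frac g6 .$$
The last inequality uses $\log\cosh z\ge\alpha z/3$ for $z\ge\alpha$. Thus $m\le g/6+2\eta<g/3$. ∎

#### 4.2.3 Progress

**Lemma 3.** *Let $J$ be a decreasing bond event contained in $\{I_u=1\}\cap\{u\nleftrightarrow S\setminus u\}$, with $\mathbb P[J]\ge g$. Suppose that $(r_v^{(\epsilon)})^{40/\epsilon}\le1/g$ for every neighbor $v$ of $u$. Then $u$ is finished in this stage.*

*Proof.* We have $g\le\mathbb P[J]\le\prod_{v\in S\setminus u}(1-\tanh\theta_{uv})\le e^{-\|\theta_u\|_1}$, so $\|\theta_u\|_1\le\log(1/g)$.

Given bonds in $J$, the sign $X_u$ is uniform and independent of $X_{S\setminus u}$. Hence $L(b)\ge g\log2$ for all $b$, and $u$ is not skipped.

Suppose that the set $W$ of undecided coordinates is nonempty. We find a coordinate in $W$ whose wrong values are all deleted. Put
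$$T=\{v\in W:\theta_{uv}>0\},\qquad g'=\frac{\alpha g^3}{4R}.$$
For $b\in Q$ agreeing with the decided coordinates, let $a=b-\theta_u$. This vector vanishes outside $W$. On $W\setminus T$ it is nonnegative, with sum at most $R$. Write $a(K)=\sum_{x\in K\cap W}a_x$, and let $K_x$ be the cluster of $x$.

*Case 1: some $x\in W\setminus T$ has $\mathbb P[x\nleftrightarrow T]\ge g'$.* This includes the case $T=\emptyset$. Suppose that $b_x$ is a wrong value, so $a_x\ge\alpha$. By FKG, the event $J\cap\{x\nleftrightarrow T\}$ has probability at least $gg'$. On this event, $a(K_x)\ge\alpha$.

*Case 2: there is no such $x$.* Lemma 1 applied to $T$ gives $v\in T$ with $\mathbb P[v\nleftrightarrow T\setminus v]\ge g$. Suppose that $b_v$ is a wrong value, so $|a_v|\ge\alpha$.

For $x\in W\setminus T$, we have $\mathbb P[x\nleftrightarrow v]\ge1/r_v\ge g$. By FKG,
$$\mathbb P[x\nleftrightarrow T\setminus v]\le\frac{\mathbb P[x\nleftrightarrow T]}{\mathbb P[x\nleftrightarrow v]}\le\frac{g'}g .$$
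If $v\nleftrightarrow T\setminus v$, then every $x\in K_v$ also satisfies $x\nleftrightarrow T\setminus v$. Markov's inequality gives
$$\mathbb P\big[v\nleftrightarrow T\setminus v,\ a(K_v\setminus v)>\alpha/2\big]\le\frac2\alpha\cdot\frac{Rg'}g=\frac{g^2}2 .$$
By FKG, $J\cap\{v\nleftrightarrow T\setminus v\}$ has probability at least $g^2$. So with probability at least $g^2/2\ge gg'$, the event $J$ holds and $|a(K_v)|\ge\alpha/2$.

In both cases, with probability at least $gg'$, the event $J$ holds and some cluster $K$ has $|a(K)|\ge\alpha/2$. Flipping $K$ changes $a\cdot X$ by at least $\alpha$, so
$$\mathbb P\big[I_u=1,\ |a\cdot X|\ge\alpha/2\big]\ge gg'/2 .$$
Since $\ell''(z)=\cosh^{-2}z\ge e^{-2|z|}$, whenever $|z|\le\log(1/g)$ and $|h|\ge\alpha/2$ we have
$$\ell(z+h)-\ell(z)-h\ell'(z)\ge\frac{g^2\alpha^2}{8e}.$$
The left side is nonnegative for all $z$ and $h$. Together with $\nabla L(\theta_u)=0$, this gives
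$$L(b)-L(\theta_u)\ge\frac{gg'}2\cdot\frac{g^2\alpha^2}{8e}\ge\frac{\alpha^3g^6}{176R}>6\eta .$$
By (2), $\hat L(b)>\hat L(\theta_u)+4\eta\ge m+3\eta$. The wrong value is therefore deleted. ∎

#### 4.2.4 Counting the Observations

Let $F_k=\{u:(\bar r_u^{(\epsilon)})^{40/\epsilon}>2^{k-1}\}$. Consider a stage at level $k$, and put $S'=S\setminus F_k$. By Lemma 1, at least half of the nodes of $S'$ satisfy $\mathbb P[u\nleftrightarrow S'\setminus u]\ge2g$.

In any bond configuration, the nodes $u\in S'$ with $u\nleftrightarrow S'\setminus u$ lie in distinct clusters. At most $|F_k|$ of these clusters meet $F_k$. Hence at most $|F_k|/g$ nodes $u\in S'$ have
$$\mathbb P[u\nleftrightarrow S'\setminus u,\ u\leftrightarrow F_k]>g .$$
Lemma 3, with $J=\{u\nleftrightarrow S\setminus u\}$, now shows that the stage finishes at least
$$\frac{|S'|}2-2^k|F_k|\ge\frac{|S|}2-\frac32\,2^k|F_k|$$
nodes. The level can therefore increase only if $|S|<6\cdot2^k|F_k|$. In particular, it never exceeds the first $k_*$ with $F_{k_*}=\emptyset$, and the algorithm stops.

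Within a level, the sizes of $S$ sum to at most four times their initial value. By (3),
$$n\le4pN_1+\sum_{k\ge1}24\cdot2^k|F_k|N_{k+1}\le C\alpha^{-10}\log\frac p\delta\,\sum_u\big(\bar r_u^{(\epsilon)}\big)^{600/\epsilon}.$$
This proves Theorem 1.

For Theorem 2(a), observe all of $V$ in Step 2, so that no completion is needed. There are at most $k_*+\log_{4/3}p$ stages. Each uses at most $N_{k_*}$ samples, and $2^{k_*}\le4(r_{\max}^{(\epsilon)})^{40/\epsilon}$. This gives the sample bound. The remaining work consists of polynomially many minimizations of a Lipschitz convex function over a simplex, each to accuracy $\eta$. The projected subgradient method does this in polynomial time.

For Theorem 2(b), make three changes:

- Observe $S$ and its known neighbors, with no completion.
- Set $I_u=1$ exactly when no known bond at $u$ is open.
- Increase $k$ after every stage.

The indicators $I_u$ can be drawn from the observed spins, and Lemmas 2 and 3 hold with the same proofs. Take $J$ to be the event that no bond at $u$ is open, so $\mathbb P[J]\ge e^{-2w_u}$.

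Let $\bar w_u$ be the largest weighted degree among $u$ and its neighbors. By (1) and Lemma 3 with $\epsilon=1$, node $u$ is finished once $2^k\ge(2e^{4\bar w_u})^{40}$. Until then it costs at most $d_u+1$ observations per round. Thus
$$n\le C\alpha^{-10}\log\frac p\delta\,\sum_u(d_u+1)e^{C\bar w_u}.$$
The claim follows from $d_u+1\le e^{w_u}/\alpha$ and $\sum_ue^{C\bar w_u}\le\sum_v(d_v+1)e^{Cw_v}$. ∎

### 4.3 Proof of Theorem 3 (lower bounds)

Let $u,v$ be any two nodes that are not twins, and put $\Delta(u,v)=P_\theta[X_u\ne X_v]$. Let $\theta'\neq\theta$ be obtained by exchanging $u$ and $v$. Couple the samples from $\theta$ and $\theta'$ by exchanging $X_u$ and $X_v$.

The two executions agree until some round queries $u$ or $v$ while $X_u\ne X_v$. Let $n_u$ be the expected number of observations of $u$ under $\theta$. Each query is chosen before its sample is drawn, so the executions differ with probability at most $(n_u+n_v)\Delta(u,v)$. The error requirement forces
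$$(n_u+n_v)\,\Delta(u,v)\ge1/3.\tag4$$

**Active algorithms.** Call $u$ *poor* if $n_u<r_u/18$. The other nodes contribute at most $18n$ to $\sum_ur_u$.

Assign each poor $u$ to a node $v$ with $\Delta(u,v)=1/r_u$. By (4), $n_v\ge5r_u/18$. Suppose that distinct poor nodes $u,u'$ are assigned to the same $v$. Then (4) and the triangle inequality give
$$\frac{r_u+r_{u'}}{18}\Big(\frac1{r_u}+\frac1{r_{u'}}\Big)>\frac13 ,$$
so $r_u$ and $r_{u'}$ differ by a factor of more than two. The rigidities assigned to $v$ therefore sum to at most $2\cdot\frac{18}5n_v\le8n_v$. Hence $\sum_ur_u\le26n$.

**Non-adaptive algorithms.** Relabel $\theta$ uniformly at random. The images of $u$ and $v$ are then queried at most $2n/p$ times in expectation. Exchanging them preserves the uniform law, and two identical executions cannot both be correct. Thus
$$\Pr[\text{success}]\le\frac12+\frac np\,\Delta(u,v).\tag5$$
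Taking the pair with the smallest $\Delta(u,v)$ gives $n\ge p\,r_{\max}/6$. ∎

### 4.4 Proof of Theorem 4 (random graphs)

Implied constants in this section depend on $c$ and $\lambda$. To impose a fixed budget, we stop our algorithms when it is reached.

#### 4.4.1 Active Algorithms

We have $\mathbb E\sum_ue^{C\lambda d_u}\le p\exp(ce^{C\lambda})$. Markov's inequality and Theorem 2(b) give $n_{\rm act}=O(p\log p)$.

Conversely, once its internal randomness is fixed, an algorithm with budget $n$ has at most $2^n$ possible outputs. With probability $1-o(1)$ the graph has at least $cp/4$ edges, and each such graph has probability at most $(c/p)^{cp/4}$. The success probability is at most $2^n(c/p)^{cp/4}+o(1)$, so $n_{\rm act}=\Omega(p\log p)$.

#### 4.4.2 Non-Adaptive Algorithms in the Ordered Phase

With high probability the maximal degree is $O(\log p/\log\log p)$. The upper bound follows from (1) and Theorem 2(a).

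For the lower bound, let $q=\tanh\lambda$. Form $H$ by keeping each edge of $G$ independently with probability $q$. Given $G$, the bonds stochastically dominate $H$. Hence $\Delta(u,v)$ is at most the probability that $H$ does not connect $u$ and $v$.

Let $A$ consist of the first $\lceil\sqrt p\rceil$ nodes. Since $cq>1$, the largest component of $H[V\setminus A]$ has at least $\beta p$ nodes, for a constant $\beta>0$, except with probability $p^{-\Omega(1)}$ [29, Ch. 4].

Put $D=\lfloor\log p/(4\log\log p)\rfloor$. Each node of $A$ independently has at least $D$ neighbors in $V\setminus A$ with probability at least $p^{-1/4-o(1)}$. With high probability two nodes do so; let $u,v$ be the first two.

Given their sizes, the two neighborhoods in $V\setminus A$ are uniform, and independent of each other and of $H[V\setminus A]$. In particular, $u$ and $v$ are not twins with high probability. Now reveal $D$ neighbors of each, one at a time. When the large component exists, each of $u,v$ fails to join it in $H$ with probability at most $(1-q\beta/2)^D$.

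By Markov's inequality, $G$ has with high probability a non-twin pair with $\Delta(u,v)\le e^{-\Omega(D)}$. Given its isomorphism class, $G$ is uniformly labeled. Therefore (5) gives $n_{\rm non}\ge p\,e^{\Omega(D)}$.

#### 4.4.3 Non-Adaptive Algorithms in the Disordered Phase

Choose $\epsilon\in(0,1]$ such that $q=\tanh((1+\epsilon)\lambda)$ satisfies $cq<1$. By Theorem 2(a), it suffices to show that $r_{\max}^{(\epsilon)}=O(1)$ with high probability. Adding edges increases rigidities, so we may assume $c>1$.

We use two standard facts [30]. For some $h=\Theta(\log p)$, with high probability every ball of radius $h$ contains at most one cycle, and every ball of radius $j\le h$ has $O(c^j\log p)$ nodes. It follows that any two nodes are joined by at most two paths of length at most $h$. It also follows that each node starts $O(c^j\log p)$ paths of length $j\le h$.

Give a path of length $j$ the weight $q^j$. The paths of length $h$ from any node have total weight $p^{-\Omega(1)}$, and the shorter ones have total weight $O(\log p)$. Cutting longer paths into pieces of length $h$ shows that all paths of length at least $h$ from a node have total weight $o(1)$, uniformly over the nodes.

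Given $u\ne v$, delete one edge from each short path between them. By Fisher's inequality [31], their correlation is then at most the total weight of the self-avoiding paths joining them, which is $o(1)$. Restoring at most two edges changes any probability by a factor of at most $e^{8\lambda}$. Hence $r_{\max}^{(\epsilon)}=O(1)$. ∎

## 5 Discussion: Rigidity vs. Degree

Neither the average nor the maximal degree determines the cost of learning a given graph. Even the whole degree sequence does not. Fix $\lambda$ and consider two graphs on $3m+3$ nodes.

- In the first, hubs $u,v$ have $m$ common neighbors, $u$ has one extra leaf, and there are $m$ isolated edges.
- In the second, $u$ starts $m$ disjoint paths of length two and has one extra leaf, while $v$ has $m$ leaves.

The degree sequences are equal. In the first graph, $\Delta(u,v)=1/(1+\cosh^m2\lambda)$, so (4) shows that $e^{\Omega(p)}$ observations are needed. The second graph is a forest, so $r_{\max}^{(1)}\le2e^{4\lambda}$ and $O(p\log p)$ observations suffice.

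More generally, suppose that any two nodes can be separated by deleting $\kappa$ edges. Then $r_{\max}^{(1)}\le2e^{4\lambda\kappa}$. For fixed $\kappa$ and $\lambda$, Theorem 1 gives $O(p\log p)$ observations, with no bound on the degrees.

The maximum over neighbors in Theorem 1 cannot be dropped. Attach many leaves to each node of a pair with $\Delta(u,v)=1/r$. A leaf equals its parent times independent noise. Exchanging a leaf of $u$ with a leaf of $v$ is therefore visible only when $X_u\ne X_v$ and one of the two leaves is queried. The argument for (4) charges $r/3$ observations to each such pair of leaves, although leaves have bounded rigidity.

## 6 Conclusion

We have bounded the cost of learning each ferromagnetic Ising model in terms of its pairwise disagreement probabilities. Non-adaptive algorithms pay for the most rigid node at every node, whereas active algorithms pay locally.

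The bounds do not match exactly. The upper bounds use a slightly lower temperature, a maximum over neighbors, and a large exponent that we have not optimized. They also require the finite set of coupling values to be known. We do not know whether the conditional sampling in Theorem 1 can be made efficient, and we leave the Gaussian analogue open.

## References

[1] G. Dasarathy, A. Singh, M.-F. Balcan, J. H. Park, "Active learning algorithms for graphical model selection," AISTATS, 2016.

[2] J. Scarlett, V. Cevher, "Lower bounds on active learning for graphical model selection," AISTATS, 2017.

[3] G. Bresler, "Efficiently learning Ising models on arbitrary graphs," STOC, 2015.

[4] M. Vuffray, S. Misra, A. Lokhov, M. Chertkov, "Interaction screening: Efficient and sample-optimal learning of Ising models," NIPS, 2016.

[5] A. Klivans, R. Meka, "Learning graphical models using multiplicative weights," FOCS, 2017.

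[6] S. Wu, S. Sanghavi, A. Dimakis, "Sparse logistic regression learns all discrete pairwise graphical models," NeurIPS, 2019.

[7] C. Chow, C. Liu, "Approximating discrete probability distributions with dependence trees," IEEE Trans. Inf. Theory, 1968.

[8] A. Anandkumar, V. Tan, F. Huang, A. Willsky, "High-dimensional structure estimation in Ising models: Local separation criterion," Ann. Statist., 2012.

[9] R. Wu, R. Srikant, J. Ni, "Learning loosely connected Markov random fields," Stochastic Systems, 2013.

[10] R. Tandon, P. Ravikumar, "Learning graphs with a few hubs," ICML, 2014.

[11] J. Gaitonde, E. Mossel, "A unified approach to learning Ising models: Beyond independence and bounded width," STOC, 2024.

[12] N. Santhanam, M. Wainwright, "Information-theoretic limits of selecting binary graphical models in high dimensions," IEEE Trans. Inf. Theory, 2012.

[13] K. Shanmugam, R. Tandon, A. Dimakis, P. Ravikumar, "On the information theoretic limits of learning Ising models," NIPS, 2014.

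[14] D. Vats, R. Nowak, R. Baraniuk, "Active learning for undirected graphical model selection," AISTATS, 2014.

[15] N. Ben-David, S. Sabato, "Active structure learning of Bayesian networks in an observational setting," arXiv:2103.13796.

[16] P. Ravikumar, M. Wainwright, J. Lafferty, "High-dimensional Ising model selection using $\ell_1$-regularized logistic regression," Ann. Statist., 2010.

[17] M. Simchowitz, K. Jamieson, B. Recht, "The simulator: Understanding adaptive sampling in the moderate-confidence regime," COLT, 2017.

[18] J. Lebowitz, "GHS and other inequalities," Commun. Math. Phys., 1974.

[19] J. Lebowitz, "Coexistence of phases in Ising ferromagnets," J. Stat. Phys., 1977.

[20] J. Bricmont, J. Lebowitz, C.-E. Pfister, "On the surface tension of lattice systems," Ann. N.Y. Acad. Sci., 1980.

[21] J. Lebowitz, C.-E. Pfister, "Surface tension and phase coexistence," Phys. Rev. Lett., 1981.

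[22] M. Goemans, D. Williamson, "A general approximation technique for constrained forest problems," SIAM J. Comput., 1995.

[23] J. Ding, J. Song, R. Sun, "A new correlation inequality for Ising models with external fields," Probab. Theory Relat. Fields, 2023.

[24] S. Friedli, Y. Velenik, *Statistical Mechanics of Lattice Systems*, Cambridge, 2017.

[25] G. Grimmett, *The Random-Cluster Model*, Springer, 2006.

[26] R. Edwards, A. Sokal, "Generalization of the Fortuin–Kasteleyn–Swendsen–Wang representation and Monte Carlo algorithm," Phys. Rev. D, 1988.

[27] R. Foster, "The average impedance of an electrical network," *Reissner Anniversary Volume*, 1949.

[28] S. Shalev-Shwartz, S. Ben-David, *Understanding Machine Learning*, Cambridge, 2014.

[29] R. van der Hofstad, *Random Graphs and Complex Networks*, Vol. 1, Cambridge, 2017.

[30] C. Bordenave, M. Lelarge, L. Massoulié, "Nonbacktracking spectrum of random graphs: Community detection and nonregular Ramanujan graphs," Ann. Probab., 2018.

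[31] M. Fisher, "Critical temperatures of anisotropic Ising lattices. II. General upper bounds," Phys. Rev., 1967.

# Supplementary Material

## A Proof of Lemma 1

For $B\subseteq A\subseteq V$, let $Z_A(B)$ be the partition function restricted to configurations equal to $-1$ on $B$ and $+1$ on $A\setminus B$. Define the interface cost
$$f_A(B)=\log\frac{Z_A(\emptyset)}{Z_A(B)} .$$
A superscript indicates couplings other than $\theta$. By symmetry, $f_A(B)=f_A(A\setminus B)$ and $f_A(A)=0$.

Let $\nu$ be the number of clusters meeting $S$. The function $2^{-\nu}$ is increasing in the bonds, so FKG gives
$$e^{-f_S(\{u\})}=\frac{\mathbb E\big[2^{-\nu}\mathbf 1\{u\nleftrightarrow S\setminus u\}\big]}{\mathbb E[2^{-\nu}]}\le\mathbb P[u\nleftrightarrow S\setminus u].$$
It therefore suffices to prove
$$\sum_{u\in S}f_S(\{u\})\le\frac{20}\epsilon(|S|-1)\log r.\tag6$$

### A.1 Two Replicas

For $P\subseteq D\subseteq V$, let
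$$Y(D;P)=\sum_{t\in\{\pm1\}^D:\ t=1\text{ on }P}\exp\Big(2\sum_{\{x,y\}\subseteq D}\theta_{xy}t_xt_y\Big).$$

For fixed $P$, the function $\log Y(D;P)$ is supermodular in $D$. To see this, consider the log-partition function on $V$ with $P$ fixed to $+1$ and couplings $2\theta_{xy}z_xz_y$, where $z\in[0,1]^V$. Its mixed derivatives in $z$ are nonnegative by Griffiths. At $z=\mathbf 1_D$ it equals $\log Y(D;P)+|V\setminus D|\log2$.

Consequently, for disjoint $P$ and $P'$, the FKG inequality holds for the weights
$$Y(D;P)\,Y(V\setminus D;P'),\qquad P\subseteq D\subseteq V\setminus P'.\tag7$$

Fix $B\subseteq A$. Let $\sigma$ and $\sigma'$ be independent configurations from the restricted models defining $Z_A(\emptyset)$ and $Z_A(B)$. Put $m_x=\mathbb E\sigma_x$ and $m'_x=\mathbb E\sigma'_x$.

**Lemma 4.** *We have $|m'_x|\le m_x$ and, for $x\neq y$,*
$$|m_xm'_y-m'_xm_y|\le\frac{\partial f_A(B)}{\partial\theta_{xy}}\le2m_xm_y .$$

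*Proof.* Put $s=(\sigma+\sigma')/2$, $t=(\sigma-\sigma')/2$ and $D=\{x:t_x\ne0\}$. Since
$$\sigma_x\sigma_y+\sigma'_x\sigma'_y=2(s_xs_y+t_xt_y),$$
the set $D$ has the weights (7), with $P=B$ and $P'=A\setminus B$.

Given $D$, the configurations $t$ on $D$ and $s$ on $V\setminus D$ are independent ferromagnets with couplings $2\theta$. They are fixed to $+1$ on $B$ and on $A\setminus B$, respectively. By Griffiths, $\mathbb E[t_y\mid D]$ is nonnegative and increasing in $D$, while $\mathbb E[s_x\mid D]$ is nonnegative and decreasing. Hence $|m'_x|\le m_x$, and FKG gives
$$0\le\mathbb E[s_xt_y]\le\mathbb Es_x\,\mathbb Et_y .$$

The derivative in the lemma equals
$$\mathbb E[\sigma_x\sigma_y-\sigma'_x\sigma'_y]=2\,\mathbb E[s_xt_y+t_xs_y].$$
This is at least $2|\mathbb E[t_xs_y-s_xt_y]|=|m_xm'_y-m'_xm_y|$. It is at most
$$2(\mathbb Es_x\,\mathbb Et_y+\mathbb Et_x\,\mathbb Es_y)=m_xm_y-m'_xm'_y\le2m_xm_y.\qquad∎$$

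In particular, $f_A(B)$ is nonnegative and nondecreasing in every coupling.

### A.2 Interfaces and Minimum Cuts

Fix $A$, and give each pair the capacity $c_{xy}=\theta_{xy}m_xm_y$. These capacities do not depend on $B$. Let $c(\partial U)$ be the total capacity of the pairs with exactly one end in $U$, and define
$$\mathrm{cut}(B)=\min\{c(\partial U):U\subseteq V,\ U\cap A=B\}.$$

**Lemma 5.** *We have $f_A(B)\le2\,\mathrm{cut}(B)\le\epsilon^{-1}f_A^{(1+\epsilon)\theta}(B)$.*

*Proof.* For the first inequality, take an optimal $U$ and multiply the couplings across $\partial U$ by $\tau\in[0,1]$. At $\tau=0$, flipping $U$ shows that the interface cost is zero. By Griffiths, the magnetizations along this path are at most $m_x$. By Lemma 4, the derivative in $\tau$ is at most $2c(\partial U)$.

For the second, use the couplings $\tau\theta$ with $\tau\in[1,1+\epsilon]$. Let $m_x(\tau)\ge m_x$ and $m'_x(\tau)$ be the corresponding magnetizations. Put $\phi_x=m'_x(\tau)/m_x(\tau)$, with $0/0=0$. Then $\phi$ takes values in $[-1,1]$, and equals $-1$ on $B$ and $+1$ on $A\setminus B$. By Lemma 4,
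$$\frac{d}{d\tau}f_A^{\tau\theta}(B)\ge\sum_{x<y}c_{xy}|\phi_x-\phi_y|=\int_{-1}^1c\big(\partial\{\phi<z\}\big)\,dz\ge2\,\mathrm{cut}(B).$$
Integrate over $\tau$. ∎

### A.3 A Cheap Bipartition

**Lemma 6.** *Every $A\subseteq S$ with $|A|\ge2$ has a nonempty proper subset $B$ with $f_A(B)\le\frac{10}\epsilon\log r$.*

*Proof.* Let $c_*$ be the minimum of $\mathrm{cut}(B)$ over the nonempty proper subsets of $A$. For every $B\subseteq A$, fix an optimal set $U(B)$.

Draw $X\sim P_{(1+\epsilon)\theta}$ and let $\mathbf B=\{u\in A:X_u=-1\}$. For $x,y\in V$, let $d(x,y)$ be the probability that $U(\mathbf B)$ separates $x$ from $y$. This is a pseudometric. On $A$ it equals the disagreement probability, so it is at least $1/r$ for distinct nodes of $A$. Moreover,
$$\mathbb E\,\mathrm{cut}(\mathbf B)=\sum_{x<y}c_{xy}\,d(x,y).$$
Let $M>0$ be the weight of a minimum spanning tree of $(A,d)$. We bound $\mathbb E\,\mathrm{cut}(\mathbf B)$ from both sides in terms of $M$.

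*Upper bound.* The vector $X_A$ is determined by one spin and the disagreement indicators along the tree. An indicator with mean $z\ge1/r$ has entropy at most $z\log(e/z)\le z\log(er)$. Writing $H$ for entropy,
$$\mathbb Ef_A^{(1+\epsilon)\theta}(\mathbf B)=H(X_A)+\log\Pr[X_A\equiv1]\le H(X_A)-\log2\le M\log(er).$$
By Lemma 5,
$$\mathbb E\,\mathrm{cut}(\mathbf B)\le\frac{M\log(er)}{2\epsilon}.\tag8$$

*Lower bound.* For $\rho>0$, join two nodes of $A$ when their distance is at most $2\rho$. Let $k(\rho)$ be the number of components. Kruskal's algorithm gives $\int_0^\infty(k(\rho)-1)\,d\rho=M/2$.

For each component $K$, the set $U_\rho(K)=\{x\in V:d(x,K)\le\rho\}$ meets $A$ exactly in $K$. Therefore
$$\sum_Kc(\partial U_\rho(K))\ge c_*\,(k(\rho)-1).$$
Suppose that $x\in U_\rho(K)$ and $y\notin U_\rho(K)$. Then $K$ contains every point of $A$ nearest to $x$, so $K$ is determined by $x$ and $\rho$. Furthermore,
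$$d(x,A)\le\rho<d(x,A)+d(x,y).$$
Counting both orientations, the pair $\{x,y\}$ contributes at most $2c_{xy}d(x,y)$ to $\int_0^\infty\sum_Kc(\partial U_\rho(K))\,d\rho$. Hence
$$\mathbb E\,\mathrm{cut}(\mathbf B)\ge c_*M/4.\tag9$$

Combining (8) and (9) gives $c_*\le\frac2\epsilon\log(er)$. By Lemma 5, the minimizing $B$ has $f_A(B)\le\frac4\epsilon\log(er)$. This is at most $\frac{10}\epsilon\log r$ because $r\ge2$. ∎

### A.4 Splitting Inside a Larger Set

**Lemma 7.** *If $A\subseteq S$ is the disjoint union of $B$ and $B'$, then*
$$f_S(B)+f_S(B')-f_S(A)\le2f_A(B).$$

*Proof.* Put $P=S\setminus A$, and expand products of partition functions in the variables $s,t,D$ of Lemma 4. In $Z_S(\emptyset)Z_S(A)$, we have $t=1$ on $A$ and $s=1$ on $P$. In $Z_S(B)Z_S(B')$, the only change is that $t=-1$ on $B$. Therefore
$$e^{-[f_S(B)+f_S(B')-f_S(A)]}=\frac{Z_S(B)Z_S(B')}{Z_S(\emptyset)Z_S(A)}=\frac{\sum_D\psi(D)\,Y(D;A)\,Y(V\setminus D;P)}{\sum_DY(D;A)\,Y(V\setminus D;P)}.\tag{10}$$
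The sums are over $A\subseteq D\subseteq V\setminus P$. The function $\psi(D)$ is $e^{-f_A(B)}$ computed for the couplings $2\theta$ restricted to $D$. By Lemma 4, it is decreasing in $D$.

Let $\theta^\circ$ be obtained by deleting all couplings that touch $P$, and define $Y^\circ$ accordingly. This changes neither $\psi(D)$ nor $Y(D;A)$. Up to a constant factor, the ratio $Y(V\setminus D;P)/Y^\circ(V\setminus D;P)$ equals
$$\mathbb E\prod_{x\in V\setminus(D\cup P)}(\cosh h_x+s_x\sinh h_x),\qquad h_x=2\sum_{y\in P}\theta_{xy},$$
where $s$ follows the ferromagnet with couplings $2\theta$ on $V\setminus(D\cup P)$. Expanding the product and applying Griffiths shows that this ratio is decreasing in $D$.

Apply FKG to this ratio and to $\psi$, under the weights (7) for $\theta^\circ$. It follows that (10) is at least its value for $\theta^\circ$.

Under $\theta^\circ$ the nodes of $P$ are isolated. Thus $f_S^{\theta^\circ}(A)=0$, and
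$$f_S^{\theta^\circ}(B)=f_S^{\theta^\circ}(B')=f_A^{\theta^\circ}(B)\le f_A(B).\qquad∎$$

### A.5 Completing the Proof

Start from the partition $\{S\}$, and track the sum of $f_S(A)$ over its parts $A$. Initially this sum is $f_S(S)=0$.

While some part has at least two nodes, split it using Lemma 6. By Lemma 7, each split increases the sum by at most $\frac{20}\epsilon\log r$. After $|S|-1$ splits, all parts are singletons, which proves (6). The last statement of Lemma 1 follows from Markov's inequality. ∎
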